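\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\gog}{\mathfrak g}
\newcommand{\calO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Nilpotent orbits in periodically graded Lie algebras]{Normal nilpotent orbit closures in\\ periodically graded Lie algebras:\\ classical self-adjoint cases}
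\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the gradings of arbitrary even order of the orthogonal and symplectic Lie algebras (triality excepted), and the outer gradings of the special linear Lie algebra whose order is twice an odd number. We classify the nilpotent orbits in degree one which have normal closure. We prove that these closures have rational singularities, and we decompose their coordinate rings into simple modules.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\gog$ be a complex semisimple Lie algebra, and let $\theta$ be an automorphism of finite order. The eigenspaces of $\theta$ define a periodic grading
\[\gog=\bigoplus_i\gog_i,\]
and the corresponding reductive group with Lie algebra $\gog_0$ has finitely many nilpotent orbits in $\gog_1$ \cite{Vi}. When $\theta$ has order two, $\gog_1$ is the isotropy representation of a symmetric pair.

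For the classical symmetric pairs, Bravi, Chiriv\`i and Gandini \cite{BCG} and Bravi and Gandini \cite{BG} studied the normality and the regular functions of the closures of the \emph{spherical} nilpotent orbits. Here we address the same questions for all nilpotent orbits, and with no bound on the order of $\theta$.

We treat the classical gradings for which $\gog_1$ is a space of self-adjoint operators of degree one on a $\mZ/m$-graded vector space $V$, with respect to a symmetric or alternating form. These are the gradings of even order $m$ of $\mathfrak{so}(V)$ and $\mathfrak{sp}(V)$ defined by an isometry, and the outer gradings of $\mathfrak{sl}(V)$ of order $2m$ with $m$ odd. The acting group is the full group of graded isometries.

A nilpotent orbit is determined by its graded Jordan blocks, which we call strings. We prove that, for a symmetric form, \emph{the closure of the orbit is normal if and only if every self-dual final segment of a string is again a string}. For an alternating form the closure is always normal. Every normal closure has rational singularities (Theorem~\ref{teo:main}), and this yields the module structure of its coordinate ring (Corollary~\ref{cor:char}).

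The case $m=1$ is due to Ohta \cite{Oh}, who proved the normality for alternating forms, and to Trevisiol \cite{Tr}, who found the criterion for symmetric forms. The first non-normal examples go back to Sekiguchi \cite{Se}. The inner gradings of $\mathfrak{sl}(V)$ give orbit closures of cyclic quivers, which are open in affine Schubert varieties \cite{Lu}. We know of no earlier classification for the gradings considered here when $m\geqslant3$.

Our induction uses the factorization $x=A^*A$ of Kraft and Procesi \cite{KP1,KP2}, one step at a time, as Abeasis, Del Fra and Kraft did for quivers of type $\mathsf A$ \cite{ADK}. The method of Kraft and Procesi relies on dimension estimates for all the strata of an auxiliary variety. We replace them by Grothendieck's connectedness theorem and by a computation at the general point of a few explicit divisors of the Jacobson--Morozov resolution. This is what allows $m$ to be arbitrary. For adjoint orbits, the same resolution was used to prove rationality of singularities by Hinich \cite{Hi} and Panyushev \cite{Pa}.

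The result does not cover all classical gradings. We leave open the gradings of odd order greater than one of $\mathfrak{so}(V)$ and $\mathfrak{sp}(V)$, the outer gradings of $\mathfrak{sl}(V)$ of order divisible by four, and triality. Moreover, when an orbit splits under the identity component of the group, we do not decide the normality of the closures of its components.

Section~\ref{s:crit} contains a general criterion for an inverse image to have rational singularities. In Section~\ref{s:orbits} we describe the orbits and their resolutions. In Section~\ref{s:rat} we prove that our condition is sufficient. In Section~\ref{s:norm} we prove that it is necessary and we compute the regular functions. The gradings are listed in Appendix~\ref{A}, together with the explicit form of the condition.

\subsection*{Notation}

The ground field is $\mC$. Having rational singularities includes being normal. Inverse images are taken in the sense of schemes. The identity component of a group $G$ is denoted by $G^\circ$, and the adjoint of a linear map $A$ by $A^*$.

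\section{A criterion for the normality of an inverse image}\label{s:crit}

In this section $\varphi\colon E\to E'$ is a homogeneous polynomial map of positive degree between vector spaces, and $Y\subset E'$ is a closed cone with rational singularities. Being normal and connected, $Y$ is irreducible. We set
\[N=\varphi^{-1}(Y),\qquad e=\dim E',\qquad d=\dim Y+\dim E-e,\]
and we identify $N$ with the subscheme of $Y\times E$ defined by the $e$ equations $\varphi(A)=y$. Let $N^\bad$ be the closed set of points where $N$ does not have rational singularities. It contains no point at which $\varphi$ is smooth.

\begin{theorem}\label{teo:crit}
Let $Z$ be a smooth connected variety, and let $\pi\colon Z\to N$ be a proper morphism which is birational onto an irreducible component $N_1$ of dimension $d$. Suppose that $\pi^{-1}(N^\bad)$ has codimension at least two in $Z$. Then $N=N_1$, and $N$ has rational singularities.
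\end{theorem}

\begin{proof}
By assumption $N_1\cap N^\bad$ has dimension at most $d-2$. Suppose that the union $N_2$ of the other components is not empty. All components are cones, so $0\in N_1\cap N_2$. Moreover $N_1\cap N_2\subset N^\bad$.

The completed local ring $R$ of $Y\times E$ at the origin is a domain of dimension $d+e$. Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA} says that a subscheme of $\operatorname{Spec}R$ defined by $e$ equations cannot be disconnected by removing a closed subset of dimension less than $d-1$. But the completion of $N$ is disconnected by removing $N_1\cap N_2$. Hence $N$ is irreducible.

Thus $N$ has codimension $e$ in the Cohen--Macaulay variety $Y\times E$, so it is Cohen--Macaulay. It is normal outside a subset of codimension two, hence it is normal. By Kempf's criterion \cite[Lemma~5.12]{KM} it remains to show that $\pi_*\omega_Z=\omega_N$. A local section of $\omega_N$ pulls back to a form which is regular outside $\pi^{-1}(N^\bad)$. This set has codimension at least two and $Z$ is smooth, so the form is regular.
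\end{proof}

To verify the assumption we will have to deal with the mildest singular points of $\varphi$. Suppose that the cokernel of $d\varphi_A$ has dimension one. In suitable linear coordinates on $E'$ we have $\varphi=(\varphi',\psi)$, where $\varphi'$ is smooth at $A$ and $d\psi_A=0$. We call \emph{rank of $A$} the rank of the Hessian of $\psi$ on $\ker d\varphi_A$. The fibre of $\varphi$ has a hypersurface singularity at $A$, and this is the rank of the quadratic part of its equation. In particular it depends only on the analytic germ of the fibre.

\begin{proposition}\label{prop:conic}
Let $A\in N$ be a point of rank at least two, and let $Y^\circ\subset Y$ be a dense open subset. Suppose that every point of $\varphi^{-1}(Y^\circ)$ near $A$ either is a smooth point of $\varphi$ or has rank at least three. Then $A\notin N^\bad$.
\end{proposition}

\begin{proof}
By the Morse lemma with parameters, there are analytic coordinates $(y',s,a,b)$ near $A$, with $s\in\mC^k$ and $a,b\in\mC$, such that
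\[\varphi(y',s,a,b)=\big(y',\ ab+g(y',s)\big).\]
Write the points of $E'$ as $(y',y'')$, and let $S$ be the corresponding germ of $Y\times\mC^k$. Near $A$, the scheme $N$ is the subspace of $S\times\mC^2$ defined by $ab=f$, where $f=y''-g(y',s)$.

If $f$ were identically zero, the fibres of $\varphi$ over $Y$ would be given near $A$ by $ab=0$. We would then find points of rank two over $Y^\circ$ arbitrarily close to $A$. Therefore $f\neq0$.

Take a resolution $\wt S\to S$ on which $f$ is locally a monomial. Then $\wt N=N\times_S\wt S$ is locally a normal toric hypersurface $ab=t_1^{n_1}\cdots t_r^{n_r}$, so it has rational singularities. Since $N$ is flat over $S$ and $S$ has rational singularities, flat base change shows that the derived direct image of $\calO_{\wt N}$ is $\calO_N$. The claim follows.
\end{proof}

\section{The nilpotent orbits}\label{s:orbits}

\subsection{Strings}

Let $m\geqslant1$, and let $I$ be either $\mZ$ or $\frac12+\mZ$. We regard $I/m\mZ$ as an oriented cycle, with arrows $i\to i+1$ and with the reflection $i\mapsto-i$. Every oriented cycle with an orientation reversing involution is of this form. A vertex fixed by the reflection is called \emph{central}.

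Fix $\eps=\pm1$. Let $V=\bigoplus_{i\in I/m\mZ}V_i$ be a graded vector space with a non-degenerate form such that $\la u,v\ra=\eps\la v,u\ra$, and such that $V_i$ and $V_j$ are orthogonal unless $i+j\in m\mZ$. Let $G(V)$ be the group of isometries preserving every $V_i$, and set
\[E(V)=\{x\in\operatorname{End}V\ :\ xV_i\subset V_{i+1}\text{ for all }i,\ \ x^*=x\}.\]
The group $G(V)$ has a factor $\mathrm{GL}(V_i)$ for every pair $\{i,-i\}$ of non-central vertices, and a factor $\mathrm O(V_c)$ or $\mathrm{Sp}(V_c)$ for every central vertex $c$.

A nilpotent $x\in E(V)$ has a homogeneous Jordan basis. To a block $v,xv,\dots,x^{b-a}v$ with $v\in V_a$ we attach the segment $[a,b]\subset I$, taken up to translation by $m\mZ$. These segments, with multiplicities, are the \emph{strings} of $x$. They determine, and are determined by, the ranks of the powers of $x$ on the spaces $V_i$.

The \emph{dual} of $[a,b]$ is $[-b,-a]$. Thus $[a,b]$ is \emph{self-dual} if and only if $a+b\in m\mZ$. A \emph{tail} of $[a,b]$ is a segment $[p,b]$ with $a\leqslant p\leqslant b$. We say that $x$ is \emph{complete} if every self-dual tail of a string of $x$ is a string of $x$.

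The following is well known, see \cite{DW,YY}.

\begin{proposition}\label{prop:strings}
Two nilpotent elements of $E(V)$ are conjugate under $G(V)$ if and only if they have the same strings. Given such an $x$, the space $V$ is an orthogonal sum of subspaces of the following two kinds:
\begin{itemize}
\item[(1)] the sum of two isotropic blocks of the same length $\ell$, with dual strings, generated by vectors $v,w$ such that $\la x^kv,x^lw\ra=\delta_{k+l,\ell-1}$;
\item[(2)] if $\eps=1$, a self-dual block of length $\ell$, generated by a vector $v$ such that $\la x^kv,x^lv\ra=\delta_{k+l,\ell-1}$.
\end{itemize}
If $\eps=1$, all the self-dual strings can be taken of the second kind.
\end{proposition}

\begin{proof}
Suppose that $x'=gxg^{-1}$ with $g$ of degree zero. Then $g^*g$ is self-adjoint and commutes with $x$. If $s$ is a square root of $g^*g$ which is a polynomial in $g^*g$, then $gs^{-1}\in G(V)$ conjugates $x$ to $x'$.

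The form shows that dual strings have the same multiplicity. On the multiplicity space of a self-dual string of length $\ell$, the form $\la u,x^{\ell-1}v\ra$ is non-degenerate and $\eps$-symmetric, so this multiplicity is even if $\eps=-1$. Hence there is a sum of subspaces as in the statement with the same strings as $x$, and the first part applies.
\end{proof}

We always fix a Jordan basis as in the proposition. Every basis vector pairs non-trivially with exactly one basis vector, which we call its \emph{partner}.

\subsection{The resolution}

Give the vectors of a block of length $\ell$ the weights $1-\ell,3-\ell,\dots,\ell-1$, in this order. Let $V(j)$ be the span of the basis vectors of weight $j$. Partners have opposite weights, so the weights define a one-parameter subgroup of $G(V)$. Let $Q\subset G(V)$ be the parabolic subgroup of the elements which do not lower the weights. Let $F\subset E(V)$ be the subspace of the operators which raise the weights by at least two.

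\begin{proposition}\label{prop:res}
The map $G(V)^\circ\times^{Q\cap G(V)^\circ}F\to\ol{G(V)^\circ x}$ is a resolution of singularities.
\end{proposition}

\begin{proof}
The weights come from an $\mathfrak{sl}_2$-triple in $\mathfrak{gl}(V)$ containing $x$. Hence the centralizer of $x$ does not lower the weights, and $\operatorname{ad}x$ maps $\mathfrak{gl}(V)_{\geqslant0}$ onto $\mathfrak{gl}(V)_{\geqslant2}$. Now $\operatorname{ad}x$ raises the degree by one, and it exchanges skew-adjoint and self-adjoint operators. Therefore $[\operatorname{Lie}Q,x]=F$. So the orbit of $x$ under $Q\cap G(V)^\circ$ is open in $F$, and the stabilizer of $x$ is contained in $Q$. It follows that the map, which is proper, is birational.
\end{proof}

\section{Rational singularities}\label{s:rat}

This section is devoted to the following result.

\begin{theorem}\label{teo:rat}
Let $x\in E(V)$ be nilpotent. If $\eps=1$, assume that $x$ is complete. Then $\ol{G(V)x}$ has rational singularities.
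\end{theorem}

We argue by induction on $\dim V$, the case $V=0$ being trivial. We first reduce the inductive step to a basic case, to which Theorem~\ref{teo:crit} applies.

\subsection{General reductions}\label{ss:red}

Assume $V\neq0$. Call a central vertex $c$ \emph{inert} if $xV_{c-1}=V_c$. This means that no string begins at $c$, or equivalently, by duality, that no string ends at $c$. No arrow has both ends inert: this could only happen for $m\leqslant2$, and then $x$ would be surjective.

We subdivide every arrow $i\to i+1$ with no inert end by a new vertex, at which we place the space $xV_i$. The reflection extends to the new cycle. On the sum of the new spaces we put the form
\[\la xu,xv\ra'=\la u,xv\ra,\]
which is well defined, non-degenerate and $\eps$-symmetric. Let $\wt V$ be the orthogonal sum of $V$ and of the new spaces. Factoring $x$ as $V_i\to xV_i\hookrightarrow V_{i+1}$ along the subdivided arrows, we obtain a nilpotent element $X\in E(\wt V)$. Its strings are those of $x$, with the new vertices inserted between consecutive old ones.

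\begin{lemma}\label{lem:quot}
If $\ol{G(\wt V)X}$ has rational singularities, then so does $\ol{G(V)x}$.
\end{lemma}

\begin{proof}
We have $G(\wt V)=G(V)\times H$, where $H$ is the product of the factors attached to the new vertices. Composing the two maps at every new vertex gives a morphism $E(\wt V)\to E(V)$ which sends $X$ to $x$. By the first fundamental theorems for $\mathrm{GL}$, $\mathrm O$ and $\mathrm{Sp}$, it induces a closed embedding of $E(\wt V)/\!\!/H$. Thus $\ol{G(V)x}=\ol{G(\wt V)X}/\!\!/H$. A quotient of an affine variety with rational singularities by a reductive group has rational singularities, by Boutot's theorem \cite{Bo}.
\end{proof}

Let $W\subset\wt V$ be the sum of the spaces at the new vertices and at the inert ones. Let $U$ be the sum of the other spaces. The vertices of $U$ and those of $W$ alternate along the cycle, and the reflection preserves both sets. Therefore
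\[X=A_0+A_0^*,\qquad A_0\colon U\to W,\]
and $A_0$ is surjective by construction. The vertices of $W$ form again an oriented cycle with a reflection, and $y=A_0A_0^*$ is a nilpotent element of $E(W)$.

\begin{lemma}\label{lem:ind}
We have $\dim W<\dim V$. If $x$ is complete, then $y$ is complete, and $[c,c]$ is a string of $X$ for every central vertex $c$ of $U$.
\end{lemma}

\begin{proof}
The graded pieces of $W$ are the images of distinct arrows of $x$, so $\dim W\leqslant\rk x<\dim V$.

All the strings of $X$ begin and end at vertices of $U$, and the strings of $y$ are their non-empty parts in $W$. Take a self-dual tail $\tau$ of a string of $y$. Fill in the vertices of $U$ lying inside $\tau$, and add one more at each end. The result is the subdivision of a self-dual tail of a string of $x$. Hence it is a string of $X$, and its part in $W$ is $\tau$. So $y$ is complete.

Finally, a central vertex $c$ of $U$ is not inert, so some string of $x$ ends at $c$. The segment $[c,c]$ is a self-dual tail of that string.
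\end{proof}

By induction, $Y=\ol{G(W)y}$ has rational singularities. By Lemma~\ref{lem:quot}, Theorem~\ref{teo:rat} will follow from Proposition~\ref{prop:basic} below.

\subsection{The basic case}

From now on we number the vertices of the subdivided cycle consecutively, so that the reflection is $i\mapsto-i$. Writing its elements as $A+A^*$, we identify $E(\wt V)$ with
\[E=\bigoplus_i\Hom(U_i,W_{i+1}),\]
where $i$ runs over the vertices of $U$. Consider
\[\varphi\colon E\to E(W),\qquad \varphi(A)=AA^*,\]
and set $N=\varphi^{-1}(Y)$.

\begin{proposition}\label{prop:basic}
The scheme $N$ is equal to $\ol{G(\wt V)X}$ and has rational singularities.
\end{proposition}

The map $\varphi$ is a product of maps, one for each orbit of the reflection on the vertices of $U$.

For a non-central pair $\{i,-i\}$ the factor is $(A_i,A_{-i})\mapsto A_iA_{-i}^*$. It is smooth wherever $A_i$ or $A_{-i}$ is surjective.

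For a central vertex $c$, set $T=W_{c-1}$ and $B=A_c^*\colon T\to U_c$. The factor sends $B$ to the $\eps$-symmetric form $\la B\,\cdot\,,B\,\cdot\,\ra$ on $T$. The image of its differential consists of the forms which vanish on $\ker B\times\ker B$. So it is smooth if $B$ is injective, and also if $\eps=-1$ and $\dim\ker B=1$.

\begin{lemma}\label{lem:local}
Suppose that $A\in E$ has cokernel of dimension at most one. Then $\varphi$ is smooth at $A$, unless $\eps=1$ and $B=A_c^*$ has a kernel for some central vertex $c$. In the latter case, the rank of $A$ in the sense of Section~\ref{s:crit} is at least the rank of the form on $(\im B)^\perp\subset U_c$. If moreover $\varphi(A)\in G(W)y$, it is at least three.
\end{lemma}

\begin{proof}
The first assertion follows from the description of the factors. In the remaining case let $t$ span $\ker B$. The cokernel of $d\varphi_A$ has dimension one, and we can take $\psi=\la Bt,Bt\ra$. Let $Bt$ vary in $(\im B)^\perp$, keeping $B$ fixed on a complement of $t$. These variations lie in $\ker d\varphi_A$, and on them $\psi$ is the quadratic form of $(\im B)^\perp$. This proves the second assertion.

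If the form has rank $r$ on a subspace $S\subset U_c$, then its rank on $S^\perp$ is $\dim U_c-2\dim S+r$. Let $B_0\colon T\to U_c$ be the restriction of $X$, which is injective, and let $r$ be the rank of the form on $\im B_0$. By Lemma~\ref{lem:ind} there is a basis vector $z\in U_c$ which forms a block on its own. It satisfies $\la z,z\ra=1$ and is orthogonal to $\im B_0$. Hence
\[\dim U_c-2\dim T+r\geqslant1.\]
If $\varphi(A)\in G(W)y$, the form has the same rank $r$ on $\im B$, while $\dim\im B=\dim T-1$. Thus its rank on $(\im B)^\perp$ is at least three.
\end{proof}

Let $F\subset E$ be the subspace attached to $X$ as in Proposition~\ref{prop:res}. It is contained in $N$.

\begin{lemma}\label{lem:div}
The set $F\cap N^\bad$ has codimension at least two in $F$.
\end{lemma}

\begin{proof}
For $A\in F$, let $A^{(2)}$ be the component which raises the weights by exactly two. It is a direct sum of blocks
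\[U_i(j)\longrightarrow W_{i+1}(j+2),\]
whose entries are independent coordinates on $F$. The corank of $A$ is at most that of $A^{(2)}$. All the blocks of $A_0$ are surjective. If all the blocks of $A^{(2)}$ are surjective, then $\varphi$ is smooth at $A$ and $A\notin N^\bad$.

A block which is not square fails to be surjective only in codimension at least two. So it is enough to consider the irreducible hypersurface $D\subset F$ defined by the determinant of one square block, and to show that $D\not\subset N^\bad$.

A general $A\in D$ has corank at most one, and only at the vertex of that block. By Lemma~\ref{lem:local}, we may assume that $\eps=1$ and that the block starts from a central vertex $c$. Keep the notation $T,B,B_0,z$ of that lemma. The adjoint of the block is a component $T(j-2)\to U_c(j)$ of $B$, and it is bijective for $B_0$. The vector $z$ has weight zero and is not in $\im B_0$, so $j\neq0$.

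Choose a basis vector $t\in T(j-2)$. Set $u=B_0t\in U_c(j)$, and let $u'\in U_c(-j)$ be the partner of $u$. We construct a point of $D$ by changing $B_0$ on at most two basis vectors.

\textit{Case 1: $j<0$.} Set $Bt=z$. This raises the weight by more than two, so we get a point of $D$. As $B$ is injective, $\varphi$ is smooth at this point.

\textit{Case 2: $j>0$.} Set $Bt=0$. If $u'=B_0t'$ for a basis vector $t'$, set also $Bt'=u'+u$. Since $u$ has greater weight than $u'$, we get a point of $D$, and $\ker B=\mC t$. The image of $B$ is spanned by basis vectors other than $u,u',z$, and possibly by $u+u'$. Hence the vectors $z$ and $u-u'$ are orthogonal to $\im B$, and they span a non-degenerate plane.

By Lemma~\ref{lem:local}, this point has rank at least two. By the same lemma, every nearby point lying over $G(W)y$ either is a smooth point of $\varphi$ or has rank at least three. Proposition~\ref{prop:conic} shows that our point is not in $N^\bad$.
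\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
Consider the open subset of $N$ where $A$ is surjective and $\varphi(A)\in G(W)y$. On $U$ and $W$, the positive powers of $A+A^*$ are the maps
\[\varphi(A)^k,\qquad A^*\varphi(A)^k,\qquad \varphi(A)^kA,\qquad A^*\varphi(A)^kA.\]
As $A$ is surjective and $A^*$ is injective, their ranks on the graded pieces are determined by $y$. By Proposition~\ref{prop:strings}, this open subset is the orbit $G(\wt V)X$.

Since $\varphi$ is smooth at $X$, the closure of $G(\wt V)^\circ X$ is an irreducible component of $N$ of dimension $\dim Y+\dim E-\dim E(W)$. Let $\pi\colon Z\to N$ be its resolution, given by Proposition~\ref{prop:res}. The set $N^\bad$ is stable under $G(\wt V)$, so $\pi^{-1}(N^\bad)$ has codimension at least two by Lemma~\ref{lem:div}. We conclude by Theorem~\ref{teo:crit}.
\end{proof}

This completes the proof of Theorem~\ref{teo:rat}.

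\section{Normality and regular functions}\label{s:norm}

We now show that a missing tail produces a function on the orbit which is integral over the coordinate ring of the closure, but does not belong to it.

\begin{proposition}\label{prop:nec}
Let $\eps=1$, and let $x\in E(V)$ be nilpotent and not complete. Then $\ol{G(V)x}$ is not normal.
\end{proposition}

\begin{proof}
Let $[p,b]$ be a self-dual tail of a string which is not itself a string, and set $n=b-p$. Consider the symmetric forms
\[\beta(u,v)=\la u,x^nv\ra\ \text{ on }V_p,\qquad \beta'(u,v)=\beta(xu,xv)\ \text{ on }V_{p-1},\]
and let $r$ and $r'$ be their ranks. Let $\ol V=V_p/\ker\beta$, and let $P\subset\ol V$ be the image of $xV_{p-1}$. Then $x$ induces an isometry
\[V_{p-1}/\ker\beta'\simeq P/(P\cap P^\perp).\]

Count the strings together with all their translates. The numbers $r$, $\dim P$ and $r'$ count the strings containing $[p,b]$, $[p-1,b]$ and $[p-1,b+1]$, respectively. Thus $\kappa=\dim P-r'$ is the number of strings $[a,b]$ with $a<p$, and $\kappa\geqslant1$.

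Similarly, $r-\dim P$ is the number of strings $[p,b']$ with $b'\geqslant b$. By duality, and because $[p,b]$ is not a string, this number is also $\kappa$. Therefore $P^\perp$ and $P\cap P^\perp$ both have dimension $\kappa$. We get
\[P^\perp\subset P,\qquad r=r'+2\kappa>r'.\]

Choose $h\in\Lambda^rV_p^*$ and $h'\in\Lambda^{r'}V_{p-1}^*$ such that
\[h(u_1,\dots,u_r)^2=\det\big(\beta(u_i,u_j)\big),\qquad h'(v_1,\dots,v_{r'})^2=\det\big(\beta'(v_i,v_j)\big).\]
An element of the stabilizer of $x$ multiplies $h$ by its determinant on $\ol V$, and $h'$ by its determinant on $P/P^\perp$. These two signs are equal, because $\ol V/P$ is dual to $P^\perp$. Hence $h\otimes h'$ is fixed by the stabilizer, and it defines a nowhere zero equivariant morphism
\[f\colon G(V)x\longrightarrow\Lambda^rV_p^*\otimes\Lambda^{r'}V_{p-1}^*.\]
The squares of the coordinates of $f$ are polynomials on $E(V)$.

Suppose that the closure is normal. Then $f$ is regular on it, and by reductivity it extends to an equivariant polynomial map on $E(V)$. We regard this map as an invariant function of $\xi\in E(V)$, $u_1,\dots,u_r\in V_p$ and $v_1,\dots,v_{r'}\in V_{p-1}$. It is multilinear in the vectors and alternating in the $u_i$.

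By the first fundamental theorems for $\mathrm{GL}$ and $\mathrm O$ (see also \cite{Lo}), it is a polynomial in the traces of the powers of $\xi$ on the spaces $V_i$, and in the products $\la w,\xi^kw'\ra$, where $w,w'$ are among the given vectors. Since $r>r'$, every multilinear monomial contains a factor $\la u_i,\xi^ku_j\ra$ with $i\neq j$. This factor is symmetric in $u_i$ and $u_j$, so the monomial is killed by antisymmetrization. Thus $f=0$, a contradiction.
\end{proof}

Together with Theorem~\ref{teo:rat}, this gives the classification.

\begin{theorem}\label{teo:main}
Let $m\geqslant1$ be arbitrary, and let $x\in E(V)$ be nilpotent. The following are equivalent:
\begin{itemize}
\item[(1)] $\ol{G(V)x}$ is normal;
\item[(2)] $\ol{G(V)x}$ has rational singularities;
\item[(3)] either $\eps=-1$, or every self-dual tail of a string of $x$ is a string of $x$.
\end{itemize}
In particular, every normal nilpotent orbit closure in $E(V)$ is Cohen--Macaulay.
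\end{theorem}

\begin{remark}
Normality is not determined by the Jordan type and the order of the grading. Take $\eps=1$, $m=4$ and $I=\mZ$, and consider the elements with strings
\[[-2,2],\ [2,2]\qquad\text{and}\qquad[-2,2],\ [0,0].\]
Both have Jordan type $(5,1)$. The only proper self-dual tail of $[-2,2]$ is $[2,2]$. So the first closure is normal and the second is not.
\end{remark}

\begin{remark}
The criterion does not carry over to the gradings of odd order of $\mathfrak{so}(V)$. Already for the trivial grading, the nilpotent cone of $\mathfrak{so}(3)$ is normal although its generic Jordan type has no part equal to one. In that setting some of the forms $\la u,\xi^kv\ra$ are alternating, and the last step in the proof of Proposition~\ref{prop:nec} fails.
\end{remark}

We turn to the regular functions. Let $Q$ and $F$ be attached to $x$ as in Proposition~\ref{prop:res}. Fix a maximal torus and a Borel subgroup of $G(V)^\circ$ contained in $Q$. Denote by $\mathcal W$ the Weyl group, by $\rho$ the half sum of the positive roots, and by $L(\lambda)$ the simple $G(V)^\circ$-module of highest weight $\lambda$. Let $p_n(\mu)$ be the multiplicity of the weight $\mu$ in $\mathsf S^nF$. The weights of $F$ can be read off from the strings of $x$. The next formula is the analogue of McGovern's formula for adjoint orbits \cite{MG}.

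\begin{corollary}\label{cor:char}
Suppose that $x$ satisfies condition \textup{(3)} of Theorem~\ref{teo:main}. Then the multiplicity of $L(\lambda)^*$ in the component of degree $n$ of $\mC[\ol{G(V)x}]$ is
\[\sum_{w\in\mathcal W}\sgn(w)\,p_n\big(w(\lambda+\rho)-\rho\big).\]
\end{corollary}

\begin{proof}
The closure is a normal cone, so it is irreducible and equal to $\ol{G(V)^\circ x}$. It has rational singularities. Hence, on the resolution of Proposition~\ref{prop:res}, the structure sheaf has no higher cohomology and its global sections are $\mC[\ol{G(V)x}]$. The component of degree $n$ is therefore the Euler characteristic of the homogeneous bundle with fibre $\mathsf S^nF^*$ on the flag variety of $G(V)^\circ$. The formula follows from Bott's theorem.
\end{proof}

\appendix

\section{List of the gradings}\label{A}

The description of classical gradings by cyclic quivers can be found in \cite{Vi,YY}. We indicate here the values of $I$ and $\eps$ in each case.

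A segment of length $k$ ending at $b$ is self-dual if and only if $k\equiv2b+1\pmod m$. So $x$ is complete if and only if the following holds.
\begin{itemize}
\item[$(*)$] Whenever $x$ has a string of length $\ell$ ending at $b$, it has a string of length $k$ ending at $b$ for every $1\leqslant k<\ell$ with $k\equiv2b+1\pmod m$.
\end{itemize}

\subsection{$\mathfrak{so}(V)$ and $\mathfrak{sp}(V)$, even order $m$}

Here $\theta$ is the conjugation by an isometry $g$ with $g^m=\pm1$, and $V_i$ is the eigenspace of $g$ with eigenvalue $\exp(2\pi\sqrt{-1}\,i/m)$. We have $I=\mZ$ if $g^m=1$, and $I=\frac12+\mZ$ if $g^m=-1$. The space $\gog_1$ consists of the skew-adjoint operators of degree one.

Multiply the form on $V_i\times V_{-i}$ by $(-1)^{\lfloor i\rfloor}$. These operators become self-adjoint, and the symmetry of the form changes exactly when $I=\frac12+\mZ$. We obtain the following.
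\[
\begin{array}{c|c|c|c|c}
\gog & g^m & \eps & \text{normal closures} & \text{symmetric pair for }m=2\\ \hline
\mathfrak{so}(V) & 1 & 1 & (*) & \mathrm O(p+q)/\mathrm O(p)\times\mathrm O(q)\\
\mathfrak{sp}(V) & -1 & 1 & (*) & \mathrm{Sp}(2n)/\mathrm{GL}(n)\\
\mathfrak{sp}(V) & 1 & -1 & \text{all} & \mathrm{Sp}(2p+2q)/\mathrm{Sp}(2p)\times\mathrm{Sp}(2q)\\
\mathfrak{so}(V) & -1 & -1 & \text{all} & \mathrm{SO}(2n)/\mathrm{GL}(n)
\end{array}
\]

For $m=2$ the strings are the rows of the signed Young diagram. Condition $(*)$ involves the odd $k$ in the first line of the table and the even $k$ in the second. For $\mathrm{Sp}(2n)/\mathrm{GL}(n)$ it is empty when all rows have length at most two, in agreement with the normality of the spherical orbit closures proved in \cite{BG}. Taking $m$ large, one also obtains the $\mZ$-gradings of $\mathfrak{so}(V)$ and $\mathfrak{sp}(V)$.

\subsection{$\mathfrak{sl}(V)$, outer, order $2m$ with $m$ odd}

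Here $\theta(\xi)=-g\xi^*g^{-1}$, where the adjoint is taken with respect to an $\eps$-symmetric form and $g$ is an isometry with $g^m=1$. We have $I=\mZ$, and $\gog_1$ is the space of traceless elements of $E(V)$.

For $\eps=-1$ all closures are normal, and for $\eps=1$ the normal ones are given by $(*)$. When $m=1$, condition $(*)$ says that every positive integer smaller than the largest part of the partition is a part. This is the criterion of \cite{Tr}.

\end{document}
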